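\documentclass[11pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sN}{\mathsf N}
\newcommand{\on}{\mathfrak o_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
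\newcommand{\jy}{\langle y\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Critical kernels and large atoms]{McKean--Vlasov equations with critical kernels and large atoms: non-uniqueness and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKean--Vlasov equations and nonlinear Fokker--Planck equations with a divergence-free kernel in the critical Lorentz space $L^{d,\infty}$ are well-posed when the atomic part of the initial law is small. For the 2D Biot--Savart law no smallness is needed. We prove that for general kernels it cannot be removed. In each dimension $d\ge2$ we give an explicit time-independent divergence-free kernel, smooth off the origin and homogeneous of degree $-1$, for which a continuum of solutions emanates from a Dirac mass. There is no external force, and the solutions are smooth and obey Gaussian bounds for positive times. In the plane one can take $K(x)=\frac{n^3}{4}\cos(n\theta)\,x/|x|^2$, with $n$ a large multiple of $4$. In the opposite direction, we prove uniqueness for every finite initial measure, in every dimension, when $|K(x)|\lesssim|x|^{-1}$, $K$ is odd and $x\cdot K(x)=0$. This extends the theorem of Gallagher and Gallay, and the examples show that neither of the two algebraic conditions can be dropped.
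\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

McKean \cite{McK} proposed to attach a nonlinear Markov process to a nonlinear parabolic equation, in the same way as Brownian motion is attached to the heat equation. For the process to be canonical, each initial law has to determine its own future. This includes the Dirac masses, which are the natural starting points of a Markov process.

This paper examines that requirement for the McKean--Vlasov equation
\begin{equation}\label{MVE}
 \mathrm dX_t=(K*\rho)(t,X_t)\dd t+\sqrt2\dd W_t,\qquad \rho(t)=\mathrm{law}(X_t),\quad\rho(0)=\zeta,\tag{MVE}
\end{equation}
and the nonlinear Fokker--Planck equation
\begin{equation}\label{NFPE}
 \partial_t\rho=\Delta\rho-\dv\big((K*\rho)\rho\big),\qquad\rho(0)=\zeta,\tag{NFPE}
\end{equation}
on $[0,T]\times\R^d$, $d\ge2$. The kernel $K$ is divergence-free and lies in the \emph{endpoint critical} space $L^\infty_tL^{d,\infty}_x$.

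The basic example is the Biot--Savart law $K_{\rm BS}(x)=\frac1{2\pi}x^\perp/|x|^2$, for which \eqref{NFPE} is the 2D Navier--Stokes equation in vorticity form. Giga, Miyakawa and Osada \cite{GMO} proved its well-posedness for measures with a small atomic part. Gallagher and Gallay \cite{GG} removed the smallness, building on work of Gallay and Wayne \cite{GW}.

For general critical kernels, R\"ockner, Zhang and Zhao \cite{RZZ} proved that the \emph{linear} problem with a divergence-free drift in $L^\infty_tL^{d,\infty}_x$ is well-posed in the Krylov class, from every point and for drifts of any size. They deduced existence for \eqref{MVE} and \eqref{NFPE} for all data, and constructed a nonlinear Markov process. Their uniqueness results, however, require the atomic part of $\zeta$ to be small, unless $K=K_{\rm BS}$. This leaves the following question.

\begin{center}\emph{Does uniqueness hold for large atoms and general divergence-free critical kernels?}\end{center}

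We answer it in the negative, and we identify the structure that protects the Biot--Savart law. We prove:
\begin{enumerate}[(i)]
\item Non-uniqueness from a Dirac mass in all dimensions $d\ge2$, for explicit autonomous scale-invariant kernels, within the class of smooth solutions with Gaussian bounds.
\item Non-uniqueness of the associated nonlinear Markov process, and failure of continuous dependence on the initial law.
\item Uniqueness for arbitrary finite measures and all odd tangential kernels bounded by $C/|x|$, in all dimensions $d\geq2$.
\end{enumerate}

\subsection{Main results}

A narrowly continuous distributional solution of \eqref{NFPE} is called \emph{regular} if it has a bounded density on $[\delta,T]\times\R^d$ for every $\delta>0$. A weak solution of \eqref{MVE} is regular if its marginals are. Recall that the \emph{Krylov class} of \cite{RZZ} consists of the solutions with $\rho\in L^{\mathfrak q'}(\delta,T;L^{\mathfrak p'})$ for all $\delta>0$, where $\mathfrak p,\mathfrak q$ are certain exponents depending on the norm of the drift. By Proposition \ref{prop:lin} below, the two classes coincide, and regular solutions satisfy Aronson's Gaussian bounds.

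\subsubsection{Non-uniqueness}
Write $x^\perp=(-x_2,x_1,0,\dots,0)$, and let $\theta$ be the polar angle in $\R^2$. Fix an even function $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For $n\in4\mathbb N$ set
\begin{equation}\label{eq:Kn}
 K_n(x):=\begin{cases}
 \dfrac{n^3}4\cos(n\theta)\,\dfrac{x}{|x|^2},&d=2,\\[3mm]
 n^{d+3}\,\chi\Big(\dfrac{x_3}{|x|}\Big)\sin\Big(n\dfrac{x_3}{|x|}\Big)\dfrac{x^\perp}{|x|^2},&d\ge3.
 \end{cases}
\end{equation}
These kernels are smooth off the origin, homogeneous of degree $-1$, and divergence-free in the sense of distributions on $\R^d$. In particular they belong to $L^{d,\infty}$.

\begin{theorem}[Non-uniqueness for large atoms]\label{thm:non}
Let $d\ge2$. For all sufficiently large $n\in4\mathbb N$ and all $T>0$ the following holds.
\begin{enumerate}[(i)]
\item For $K=K_n$ and $\zeta=\delta_0$, equation \eqref{NFPE} has a continuum of regular solutions. They are smooth probability densities for $t>0$, and each is the flow of marginals of a regular weak solution of \eqref{MVE}.
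\item One of these solutions is self-similar; for $d\ge3$ it is the heat kernel. For $d=2$, some of them are not invariant under the rotation by $2\pi/n$, although the equation and the datum are.
\item Let $\zeta$ be a probability measure with an atom of mass $m>0$ at $x_0$. Suppose that $\zeta(B_r(x_0))\le m+Cr^\gamma$ for some $C,\gamma>0$ and all $r>0$. Then the conclusion of \textup{(i)} holds for this $\zeta$ and $K=K_n/m$.
\end{enumerate}
\end{theorem}

Thus the smallness assumptions in \cite[Theorems 1.6, 1.7 and 1.10]{RZZ} are necessary. Laws without atoms have a unique evolution for every critical divergence-free kernel. By (iii), one atom of any mass, added for example to a bounded density or to finitely many other atoms, destroys this property.

\begin{corollary}[Nonlinear Markov processes]\label{cor:markov}
Let $K=K_n$ be as in Theorem \ref{thm:non}. Then there is a continuum of nonlinear Markov processes, in the sense of \cite{RR} and \cite[Section 6]{RZZ}, formed by regular solutions of \eqref{MVE}. Moreover, the solution map of \eqref{NFPE} on bounded probability densities has no narrowly continuous extension to $\delta_0$.
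\end{corollary}

\subsubsection{Uniqueness for arbitrary measures}

\begin{theorem}[Well-posedness for odd tangential kernels]\label{thm:uni}
Let $d\ge2$, and let $K$ be measurable with $\dv K=0$ and
\begin{equation}\label{AK}
 |K(t,x)|\le C_K|x|^{-1},\qquad K(t,-x)=-K(t,x),\qquad x\cdot K(t,x)=0.\tag{$A_K$}
\end{equation}
Then \eqref{NFPE} has exactly one regular solution for every finite signed measure $\zeta$. For every probability measure $\zeta$, regular weak solutions of \eqref{MVE} exist and are unique in law.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Theorem \ref{thm:uni} covers $K=g(t,|x|)Ax/|x|^2$ for any bounded $g$ and any antisymmetric matrix $A$. For $K=K_{\rm BS}$ it is the theorem of \cite{GG}.
\item For $d=2$ the kernel $K_n$ is odd but not tangential. For $d\ge3$ it is tangential but even. So neither algebraic condition in \eqref{AK} can be dropped.
\item We do not optimize $n$, and we do not know whether the mild growth condition in Theorem \ref{thm:non}\,(iii) can be omitted.
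\end{enumerate}
\end{remark}

\subsection{Related literature}

\subsubsection{Critical and supercritical SDEs}
The linear theory used here is due to \cite{RZ} for $d\ge3$ and to \cite{RZZ} for $d=2$. Uniqueness in law can fail for supercritical divergence-free drifts \cite[Theorem 1.3]{RZZ}. L\"u \cite{Lu} obtained non-uniqueness for distribution-dependent equations by adding a supercritical external drift built by convex integration. At the endpoint, Luo and Zhao \cite{LZ} found a linear SDE with a unique law but no strong solution. Theorem \ref{thm:non} is of a different kind. Every linearized equation is well-posed, and the loss of uniqueness comes from the mean-field feedback alone.

\subsubsection{Instability of self-similar solutions}
The principle that an unstable self-similar solution causes non-uniqueness is due to Jia and \v Sver\'ak \cite{JS}. It was carried out with an external force by Vishik \cite{Vi} and by Albritton, Bru\'e and Colombo \cite{ABC}. Without a force the profile can no longer be chosen freely. For this case see the computer-assisted work \cite{HWY} on the 3D Navier--Stokes equations, the numerical evidence in \cite{AGKR} for 2D, and \cite{LP} for the Keller--Segel system in dimensions $3$ to $9$. The self-similar data in these unforced problems are homogeneous functions. Here the datum is a finite measure, the case in which 2D Navier--Stokes is well-posed. We are not aware of an earlier non-uniqueness example for \eqref{NFPE} with a critical divergence-free kernel.

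\subsection{Ideas of the proof}

\step{Kernels that the Gaussian hardly sees.}
We study \eqref{NFPE} in similarity variables, where the heat kernel becomes a Gaussian $G$. Since $K_n$ oscillates quickly in the angle, $K_n*G$ is smaller than any power of $n$ where $G$ lives. On perturbations that oscillate at a matching frequency, however, $K_n$ acts with polynomial strength. The linearization is therefore extremely close to a model operator with a large real eigenvalue. For $d\geq3$ the model is self-adjoint. For $d=2$ it is a three-term chain of angular modes, as in the analysis of Kolmogorov flow by Meshalkin and Sinai \cite{MS}, and it is self-adjoint for an indefinite form. We transfer the eigenvalue to the true linearization by the maximum principle, in the spirit of Tang and Zworski \cite{TZ}.

\step{The profile in the plane.}
For $d=2$ the Gaussian is not an exact solution, and far from the origin $K_n*G$ consists of strong radial jets that could trap mass. An explicit Lyapunov function shows that returning from the jets is much cheaper than reaching them. This gives an exact profile close to $G$. It works because the modes $|m|\ge n$, which carry the profile, are still stable at the amplitude at which the mode $n/2$ is already unstable.

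\step{Uniqueness.}
We split off the large atoms as in \cite{GG}. The entropy argument of \cite{GW} (see also \cite{GGL}) and the skew-symmetry of the linearization found there use only \eqref{AK}. The remainder is controlled in total variation by Nash's H\"older estimate.

\step{Organization.}
Section \ref{sec:ss} shows that linear instability implies non-uniqueness, and Section \ref{sec:crit} gives a criterion for instability. We verify the criterion for $d=2$ in Section \ref{sec:2d} and for $d\ge3$ in Section \ref{sec:3d}, where Theorem \ref{thm:non} is completed. Section \ref{sec:uni} proves Theorem \ref{thm:uni}. Appendix \ref{app} contains the Hardy inequalities that we use.

\step{Notations.}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $r=|y|$, $\jy=(1+|y|^2)^{1/2}$, $|D|=(-\Delta)^{1/2}$ and $h(t,x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. In Sections \ref{sec:crit}--\ref{sec:3d}, $n$ is large and constants do not depend on $n$. The symbol $\on$ denotes a quantity that is $O(n^{-k})$ for every $k$.

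\section{Self-similar solutions and their unstable manifolds}\label{sec:ss}

\subsection{The linear theory}

The following is contained in Theorems 1.2 and 2.1, Remark 2.2 and Proposition 3.2 of \cite{RZZ}.

\begin{proposition}[\cite{RZZ}]\label{prop:lin}
Let $b\in L^\infty_tL^{d,\infty}_x$ and $\dv b=0$. There are a Markov transition density $p_{s,t}(x,y)$ and constants $C\geq1$, $\alpha\in(0,1)$, depending only on $d$ and the norm of $b$, such that
\begin{gather}
 C^{-1}h((t-s)/C,x-y)\le p_{s,t}(x,y)\le Ch(C(t-s),x-y),\label{eq:AE}\\
 \|p_{s,t}(x,\cdot)-p_{s,t}(x',\cdot)\|_1\le C|x-x'|^\alpha(t-s)^{-\alpha/2}.\label{eq:Nash}
\end{gather}
For every finite signed measure $\zeta$, the function $\rho(t)=\int p_{0,t}(x,\cdot)\zeta(\mathrm dx)$ is the only narrowly continuous solution in the Krylov class of
\begin{equation}\label{eq:LFP}
 \partial_t\rho=\Delta\rho-\dv(b\rho),\qquad\rho(0)=\zeta .
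\end{equation}
The equation $\mathrm dX=b(t,X)\dd t+\sqrt2\dd W$ has a weak solution with transition density $p$, and its law is unique in the Krylov class.
\end{proposition}

Apply this with $b=K*\rho$. For a probability measure $\zeta$, it shows that the regular solutions of \eqref{NFPE} correspond bijectively to the laws of regular weak solutions of \eqref{MVE}. If $|K|\le C/|x|$, then by \eqref{eq:AE} the solution of \eqref{eq:LFP} satisfies
\begin{equation}\label{eq:vel}
 (|K|*|\rho|)(t,y)\le C\int\frac{|\zeta|(\mathrm dx)}{|x-y|+\sqrt t}.
\end{equation}
In particular, the drift of a regular solution of \eqref{NFPE} is bounded by $C/\sqrt t$. If $K$ is also independent of time, the usual parabolic bootstrap shows that regular solutions are smooth for $t>0$. A regular solution exists for every $\zeta$ by \cite[Theorem 1.7(i)]{RZZ}, since the solution constructed there inherits \eqref{eq:AE} from its approximations.

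\subsection{Similarity variables}

Let $G=h(1,\cdot)$ and
\[
 Lf:=\Delta f+\tfrac12\dv(yf)=\dv\big(G\nabla(f/G)\big).
\]
The operator $L$ is self-adjoint on $\cH:=L^2(G^{-1}\mathrm dy)$, and $-G^{-1/2}LG^{1/2}$ is the harmonic oscillator
\[
 \cO:=-\Delta+\frac{r^2}{16}-\frac d4 .
\]
Hence $-L\geq0$ has compact resolvent, its kernel is spanned by $G$, and its $k$-th eigenvalue grows like $k^{1/d}$. Let $\cV:=D((1-L)^{1/2})$ and $\cY:=D((1-L)^{3/4})$. The standard estimates for $\cO$, interpolation and Sobolev's embedding give
\begin{equation}\label{eq:emb}
 \|\nabla f\|_\cH+\|\jy f\|_\cH+\big\||\cdot|^{-1}*|f|\big\|_\infty\le C\|f\|_\cV,\qquad\|\jy^{1/2}\nabla f\|_\cH\le C\|f\|_\cY .
\end{equation}

From here to the end of Section \ref{sec:3d}, $K$ is time-independent, divergence-free, homogeneous of degree $-1$ and bounded on the unit sphere. If $\rho(t,x)=t^{-d/2}w(\tau,y)$ with $\tau=\log t$ and $y=x/\sqrt t$, then \eqref{NFPE} becomes
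\[
 \partial_\tau w=Lw-(K*w)\cdot\nabla w .
\]
A \emph{profile} is a stationary probability density $\bar w\in D(L)$ of this equation. It yields a regular self-similar solution with datum $\delta_0$. The linearization at $\bar w$ is
\[
 \cL f:=Lf-(K*\bar w)\cdot\nabla f-(K*f)\cdot\nabla\bar w,\qquad D(\cL)=D(L).
\]
By \eqref{eq:emb}, $\cL-L$ is bounded from $\cV$ to $\cH$. So $\cL$ has compact resolvent and generates an analytic semigroup \cite[Chapter 1]{He}.

\subsection{Instability implies non-uniqueness}

The next proposition adapts the scheme of \cite{JS} to measures.

\begin{proposition}\label{prop:JS}
Suppose that $\bar w$ is a profile and that $\cL$ has an eigenvalue with positive real part. Let $\zeta'\geq0$ be a finite measure with $\zeta'(B_r)\le Cr^\gamma$ for some $\gamma>0$ and all $r>0$. Then \eqref{NFPE} has a continuum of nonnegative regular solutions with datum $\delta_0+\zeta'$.
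\end{proposition}

\begin{proof}
\step{Step 1: The component issued from the atom.}
We may assume $\gamma<1$. Choose $\nu\in(0,\gamma/4)$ so that $\cL$ has no spectrum on the line $\re\lambda=\nu$ and has an eigenvalue to its right. Let $P\neq0$ be the finite-rank spectral projection for the half-plane $\re\lambda>\nu$. For some $\eps>0$ and all $\tau>0$,
\[
 \|e^{\tau\cL}(I-P)\|_{\cH\to\cY}\le C\tau^{-3/4}e^{(\nu-\eps)\tau},\qquad\|e^{-\tau\cL}P\|_{\cH\to\cY}\le Ce^{-(\nu+\eps)\tau}.
\]
Let $v$ be a continuous divergence-free field on $(-\infty,\tau_0]\times\R^d$ with
\begin{equation}\label{eq:v}
 |v(\tau,y)|\le M\min\{1,\jy e^{\gamma\tau/2}\}.
\end{equation}
For a real $\xi$ in the range of $P$, consider the equation
\begin{equation}\label{eq:LP}
 f(\tau)=e^{(\tau-\tau_0)\cL}\xi+\int_{-\infty}^\tau e^{(\tau-s)\cL}(I-P)\cN(s)\dd s-\int_\tau^{\tau_0}e^{(\tau-s)\cL}P\cN(s)\dd s,
\end{equation}
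where $\cN:=-(K*f)\cdot\nabla f-v\cdot\nabla(\bar w+f)$. By \eqref{eq:emb} and \eqref{eq:v},
\[
 \|\cN\|_\cH\le C\|f\|_\cY^2+CMe^{\gamma\tau/4}(1+\|f\|_\cY),
\]
and the corresponding Lipschitz bound holds. Hence, if $\xi$ is small and $\tau_0\le\tau_0(M)$, the right-hand side of \eqref{eq:LP} is a contraction on a ball of radius less than $1$ for the norm $\sup_{\tau\le\tau_0}e^{-\nu(\tau-\tau_0)}\|f(\tau)\|_\cY$. Its fixed point satisfies $Pf(\tau_0)=\xi$, and $w=\bar w+f$ solves
\[
 \partial_\tau w=Lw-(K*w+v)\cdot\nabla w .
\]
The mass of $w$ is constant, so it equals $1$.

Suppose that fields $v_k$ obeying \eqref{eq:v} converge to $v$ locally uniformly. Since $\nu<\gamma/4$, we have $\sup_{\tau,y}e^{-\nu\tau}\jy^{-1/2}|v_k-v|\to0$. So the fixed point depends continuously on $v$.

\step{Step 2: Coupling with the rest of the datum.}
Let $t_0=e^{\tau_0}\le T$. Let $\cB$ be the closed convex set of continuous divergence-free fields $b$ on $(0,t_0]\times\R^d$ with $\|b(t)\|_{L^{d,\infty}}\le M_1$ and $\sqrt t\,|b|\le M_2$, in the topology of locally uniform convergence. For $b\in\cB$, let $\rho'$ solve \eqref{eq:LFP} with datum $\zeta'$, and set $v(\tau,y)=\sqrt t\,(K*\rho')(t,\sqrt ty)$. By \eqref{eq:vel}, $v$ is bounded and
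\[
 |v(\tau,y)|\le C\jy\int\frac{\sqrt t\,\zeta'(\mathrm dx)}{|x|+\sqrt t}\le C\jy t^{\gamma/2}.
\]
Thus \eqref{eq:v} holds with $M=M(M_1)$. Let $w$ be given by Step 1, and set
\[
 p(t,x)=t^{-d/2}w(\log t,x/\sqrt t),\qquad\Xi(b):=K*(p+\rho').
\]
The $L^1$ norm of $p+\rho'$ is bounded independently of $M_1$ and $M_2$. We can therefore fix $M_1$, then $M$, $M_2$ and $\tau_0$, so that $\Xi(\cB)\subset\cB$.

Both $p$ and $\rho'$ solve linear equations with drifts bounded by $C/\sqrt t$. Hence they are tight, and they are bounded and H\"older continuous for $t\geq\delta>0$, uniformly in $b$. So $\Xi(\cB)$ is relatively compact. By this compactness and the uniqueness in Proposition \ref{prop:lin}, $v$ depends continuously on $b$. By Step 1, so does $\Xi(b)$. The Schauder--Tychonoff theorem gives a fixed point $b$.

\step{Step 3: Conclusion.}
At the fixed point, $p$ is a regular solution of \eqref{eq:LFP} with datum $\delta_0$. By Proposition \ref{prop:lin} it equals $p_{0,t}(0,\cdot)$, so it is positive. Thus $\rho=p+\rho'$ is a nonnegative regular solution of \eqref{NFPE} on $[0,t_0]$, and we continue it to $[0,T]$ from the bounded density $\rho(t_0)$. Finally, $\rho$ determines $b$, hence $p$, hence $\xi=Pf(\tau_0)$. So different $\xi$ give different solutions.
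\end{proof}

\section{A criterion for linear instability}\label{sec:crit}

We compare $\cL$ with the model operator
\begin{equation}\label{eq:model}
 \cL_0:=L+\cT,\qquad\cT f:=-(K*f)\cdot\nabla G=\tfrac12G\,y\cdot(K*f).
\end{equation}
With $b=K*\bar w$ we have
\begin{equation}\label{eq:diff}
 \cL f=\cL_0f-\dv\big(bf+(K*f)(\bar w-G)\big).
\end{equation}

\begin{lemma}[Transfer of instability]\label{lem:transfer}
Let $K$ and a profile $\bar w$ depend on a large parameter $n$. Let $\cZ\subset\cH$ be a closed complex subspace that reduces $L$, such that $\cL$ and $\cT$ map $\cZ\cap D(L)$ into $\cZ$. Fix $s\ge0$ and set $\|u\|_*:=\|\jy^su\|_2$. Assume that $s=0$ or $y\cdot b\equiv0$, and that:
\begin{enumerate}[(a)]
\item $\|\cT u\|_\cH\le n^C\|u\|_*$ for $u\in\cZ$;
\item $\|bG^{1/4}\|_\infty\le\on$, and $\|(K*u)(\bar w-G)\|_*\le\on\|u\|_*$ for $u\in\cZ$;
\item the part of $\cL_0$ in $\cZ$ has a real eigenvalue $\lambda_0\ge n$, and
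\[
 \|(\lambda-\cL_0)^{-1}\|_{\cZ\to\cZ}\le n^C|\im\lambda|^{-1}\qquad\text{if }\re\lambda\ge1,\ 0<|\im\lambda|\le1 .
\]
\end{enumerate}
Then, for large $n$, $\cL$ has an eigenfunction in $\cZ$ whose eigenvalue has real part at least $n/2$.
\end{lemma}

\begin{proof}
All operators are restricted to $\cZ$. By (a), $\|\cT\|\le n^C$.

\step{Step 1: A contour for the model.}
Suppose that $\cL_0$ has $k$ distinct positive eigenvalues. Let $e_1,\dots,e_k$ be an orthonormal basis of the span of corresponding eigenvectors. The trace $\sum_i\langle\cL_0e_i,e_i\rangle_\cH$ is positive, so $\sum_i\langle-Le_i,e_i\rangle_\cH\le k\|\cT\|$. The left-hand side is at least the sum of the first $k$ eigenvalues of $-L$. Therefore $k\le C(1+\|\cT\|)^d\le n^C$.

Consequently there are $x_0\in[n/2,n/2+1]$ and $\delta\in[n^{-C},1]$ such that $[x_0-\delta,x_0+\delta]$ contains no eigenvalue. By (c), the function $((\lambda-x_0)^2-\delta^2)(\lambda-\cL_0)^{-1}$ is holomorphic near the rectangle $[x_0-\delta,x_0+\delta]+i[-1,1]$, and is bounded by $n^C$ on its boundary. The maximum principle gives $\|(\lambda-\cL_0)^{-1}\|\le n^C$ on $x_0+i[-1,1]$.

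Let $\Gamma$ be the boundary of $[x_0,\|\cT\|+1]+i[-1,1]$. It encloses $\lambda_0$. On its right side the resolvent has norm at most $1$, since $L\le0$. Thus
\begin{equation}\label{eq:Gamma}
 \|(\lambda-\cL_0)^{-1}\|\le n^C,\qquad\lambda\in\Gamma .
\end{equation}

\step{Step 2: An a priori estimate.}
We claim that if $\lambda\in\Gamma$, $u\in\cZ\cap D(L)$ and $(\lambda-\cL)u=\dv F$, then
\begin{equation}\label{eq:apriori}
 \|u\|_*\le n^C\|F\|_* .
\end{equation}
Set $u_0=(\lambda-L)^{-1}\cT u$ and $u_1=u-u_0$. By (a), $\|u_0\|_\cH\le n^C\|u\|_*$. By \eqref{eq:diff},
\[
 (\lambda-L)u_1+b\cdot\nabla u_1=\dv\big(F-bu_0-(K*u)(\bar w-G)\big).
\]
Multiply by $\jy^{2s}\overline{u_1}$, integrate, and take real parts. The transport term vanishes because $\dv b=0$ and $b\cdot\nabla\jy^{2s}=0$. The term with $-L$ is at least $\frac12\|\nabla u_1\|_*^2-C\|u_1\|_*^2$. Since $\re\lambda\ge n/2$, assumption (b) yields
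\[
 \|u_1\|_*\le C\|F\|_*+\on\|u\|_* .
\]
On the other hand $(\lambda-\cL_0)u_0=\cT u_1$. By \eqref{eq:Gamma} and (a), $\|u_0\|_*\le C\|u_0\|_\cH\le n^C\|u_1\|_*$. Adding the two bounds and absorbing the term $\on\|u\|_*$ proves \eqref{eq:apriori}.

\step{Step 3: Conclusion.}
Let $\cL_0\phi=\lambda_0\phi$ with $\phi\ne0$. Then $\phi=(\lambda_0-L)^{-1}\cT\phi$, so $\|\phi\|_\cH\le n^C\|\phi\|_*$. By \eqref{eq:diff} and (b),
\[
 (\lambda_0-\cL)\phi=\dv F,\qquad\|F\|_*\le\on\|\phi\|_* .
\]
Suppose that $\cL$ has no spectrum on or inside $\Gamma$. Then $\lambda\mapsto(\lambda-\cL)^{-1}\dv F$ is holomorphic there and equals $\phi$ at $\lambda_0$. The maximum principle and \eqref{eq:apriori} give $\|\phi\|_*\le\on\|\phi\|_*$, which is false for large $n$.
\end{proof}

\section{Construction of an unstable profile in dimension two}\label{sec:2d}

In this section $d=2$, $K=K_n$, and
\[
 \ell:=\frac n2,\qquad a:=\frac{n^3}4=2\ell^3,\qquad R:=n^{9/10},\qquad\|f\|_X:=\|f\|_1+\|f\|_3 .
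\]
We have $\|K*f\|_\infty\le Cn^3\|f\|_X$. The equation is invariant under the dihedral group $\mathbb D$ generated by $\theta\mapsto\theta+2\pi/n$ and $\theta\mapsto-\theta$. We shall need the constants
\[
 \Lambda_k:=\pi\sup_{\R^2}r^{2k}G=\tfrac14(4k/e)^k,\qquad\Lambda_1=\frac1e,\quad\Lambda_2=\frac{16}{e^2},\quad\Lambda_3=\frac{432}{e^3}.
\]

\subsection{The kernel}

We have $K=\nabla^\perp\psi$ with $\psi=-\frac an\sin n\theta$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Let $\vartheta$ be the polar angle of the frequency $\xi$, and let $\Sigma$ be the Fourier multiplier $\sin n\vartheta$. The Fourier transform of $e^{im\theta}/r$ is $2\pi(-i)^{|m|}e^{im\vartheta}/|\xi|$. Applying this to $K_1\pm iK_2$ and using $n\in4\mathbb N$, we find $\widehat K=-2\pi a\,i\xi^\perp|\xi|^{-2}\sin n\vartheta$. Since $y\cdot\nabla^\perp=-\partial_\theta$, it follows that
\begin{equation}\label{eq:Fourier}
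 K*f=-2\pi a\nabla^\perp(-\Delta)^{-1}\Sigma f,\qquad\cT f=\pi a\,G\,\partial_\theta(-\Delta)^{-1}\Sigma f .
\end{equation}
We use \eqref{eq:Fourier} only for $f\in\cH$ whose angular modes $e^{im\theta}$ all have $|m|\ge\ell$. Then $\widehat f$ is smooth and vanishes to order $\ell$ at $0$, so $(-\Delta)^{-1}\Sigma f\in H^2$.

\begin{lemma}[Velocity of the Gaussian]\label{lem:U}
The field $U:=K*G$ has the form
\[
 U=\frac{a\eta(r)}r\cos n\theta\;e_r-\frac{a\eta'(r)}n\sin n\theta\;e_\theta,\qquad0\le\eta\le1,\quad0\le r\eta'\le2 .
\]
Moreover $\|U\|_\infty\le Cn^3$ and $\sup_{B_R}|U|\le\on$.
\end{lemma}

\begin{proof}
Put $z=y_1+iy_2$. We have
\[
 e^{in\theta}=\frac1{\Gamma(\ell)}\int_0^\infty\lambda^{\ell-1}z^ne^{-\lambda r^2}\dd\lambda,\qquad
 G*\big(z^ne^{-\lambda r^2}\big)=\frac{z^n e^{-\lambda r^2/(1+4\lambda)}}{(1+4\lambda)^{n+1}} .
\]
The substitution $u=\lambda r^2/(1+4\lambda)$ gives $G*e^{in\theta}=\eta(r)e^{in\theta}$ with
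\[
 \eta(r)=\mathbf E\,(1-V)_+^\ell,\qquad V:=4\Gamma_\ell/r^2,
\]
where $\Gamma_\ell$ has density $u^{\ell-1}e^{-u}/\Gamma(\ell)$. This gives the formula for $U$, and $r\eta'=2\,\mathbf E\,\ell V(1-V)_+^{\ell-1}\in[0,2]$. Both $\eta$ and $r\eta'/n$ are at most $\mathbf E\,e^{-(\ell-1)V}\le(1+n/r^2)^{-\ell}$. Hence $|U|\le2ar^{-1}(1+n/r^2)^{-\ell}$. On $B_R$ this is at most $2a\exp(-n^{1/5}/3)$.
\end{proof}

\subsection{Tail estimate}

\begin{lemma}\label{lem:tail}
Let $b=\sigma U+v$ with $\sigma\in[0,1]$ and $\|v\|_\infty\le1/2$. Let $w\in\cV$ be a probability density with $Lw=\dv(bw)$. Then, for large $n$,
\[
 \int_{r>R}\jy^8w\le e^{-n}.
\]
\end{lemma}

\begin{proof}
Let $\cA=\Delta+(b-y/2)\cdot\nabla$. Suppose that $\cA\Phi\le g$ in distributions, where $\Phi$ is locally Lipschitz and $\nabla\Phi$, $g$ grow at most exponentially. Testing with $w$ gives $\int gw\ge0$.

\step{Step 1: A subsolution in the jets.}
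Let $\kappa=n^{7/5}$, $\beta=n^{17/10}$, and
\[
 u=e^{-\phi},\qquad\phi=\beta\log(2r/R)+\kappa\big(1-|\sin(n\theta/2)|\big).
\]
We claim that $\cA u\ge u$ on $\{r>R/2\}$. Along the rays where $\sin(n\theta/2)=0$ the function $u$ has a convex corner, which contributes a nonnegative measure to $\cA u$. Away from these rays put $c=\cos(n\theta/2)$. Then
\[
 |\nabla\phi|^2\ge\frac{n^2\kappa^2c^2}{4r^2},\qquad\Delta\phi\le\frac{n^2\kappa}{4r^2},\qquad\frac y2\cdot\nabla\phi=\frac\beta2 .
\]
Since $\cos n\theta\le c^2$ and $|\sin n\theta|\le2|c|$, Lemma \ref{lem:U} gives $\sigma U\cdot\nabla\phi\le(a\beta+2a\kappa)c^2/r^2$. Also $|v\cdot\nabla\phi|\le\frac12|\nabla\phi|^2+\frac12$. Therefore
\begin{align*}
 \frac{\cA u}u&=|\nabla\phi|^2-\Delta\phi-\Big(b-\frac y2\Big)\cdot\nabla\phi\\
 &\ge\frac{\beta-1}2-\frac{n^2\kappa}{4r^2}+\frac{c^2}{r^2}\Big(\frac{n^2\kappa^2}8-a\beta-2a\kappa\Big).
\end{align*}
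The last bracket is positive for large $n$, because $n^2\kappa^2=n^{4.8}$ and $a\beta\le n^{4.7}$. For $r>R/2$ we have $n^2\kappa/(4r^2)\le n^{1.6}\ll\beta$. The claim follows.

Note also that $0<u\le1$ for $r\ge R/2$. Since $\kappa+\beta\log n\ll R^2$, we have $u\ge e^{-R^2/32}$ for $R/2\le r\le n^4$.

\step{Step 2: A global Lyapunov function.}
Let $\Phi_1=e^{r^2/8}$ and $\Phi_2=e^{R^2/16}(2-u)$. On $B_R$ we have $|b|\le1$, so
\[
 \cA\Phi_1\le\Big(\frac12+\frac r4-\frac{r^2}{16}\Big)\Phi_1\le C-\Phi_1 .
\]
By Step 1, $\cA\Phi_2\le-e^{R^2/16}u$ on $\{r>R/2\}$. Moreover $\Phi_1<\Phi_2$ at $r=R/2$, and $\Phi_1>\Phi_2$ at $r=R$. Define $\Phi=\Phi_1$ for $r\le R/2$, $\Phi=\min(\Phi_1,\Phi_2)$ for $R/2\le r\le R$, and $\Phi=\Phi_2$ for $r\ge R$. A minimum of two supersolutions is a supersolution, so
\[
 \cA\Phi\le C-e^{R^2/32}\mathbf 1_{\{R/2\le r\le n^4\}} .
\]
Hence $w$ has mass at most $Ce^{-R^2/32}$ in $\{R/2\le r\le n^4\}$.

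Finally, $\|b\|_\infty\le Cn^3$ gives $\cA e^{\jy}\le e^{Cn^3}-e^{\jy}$. Thus $\int e^{\jy}w\le e^{Cn^3}$, which controls the region $r>n^4$.
\end{proof}

\subsection{The symmetric profile}

\begin{proposition}\label{prop:profile}
For large $n$ there is a $\mathbb D$-invariant profile $\bar w$ with
\[
 \|\bar w-G\|_X+\|\jy(\bar w-G)\|_4\le\on .
\]
\end{proposition}

\begin{proof}
\step{Step 1: A truncated problem.}
For a bounded field $b$, the operator $L-\dv(b\,\cdot)$ has compact resolvent on $\cH$ and generates a positivity improving, mass preserving semigroup. So its kernel is spanned by a single probability density $\mathcal S(b)\in\cV$ (see also \cite{BKRS}). The energy identity gives $\|\mathcal S(b)\|_\cV\le(1+\|b\|_\infty)\|\mathcal S(b)\|_\cH$. Since $\cV\subset\cH$ is compact and $\|\mathcal S(b)\|_1=1$, Ehrling's lemma bounds $\|\mathcal S(b)\|_\cV$ in terms of $\|b\|_\infty$. By uniqueness and the compactness of $\cV\subset X$, the map $\mathcal S:L^\infty\to X$ is continuous.

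Let $\delta=n^{-10}$. Let $\sigma(w)\in[0,1]$ be a continuous function of $\|w-G\|_X$ that equals $1$ on $[0,\delta/2]$ and $0$ on $[\delta,\infty)$. By Schauder's theorem, $w\mapsto\mathcal S(\sigma(w)K*w)$ has a fixed point $w$ among the $\mathbb D$-invariant probability densities in $X$. If $\sigma(w)=0$ then $w=G$, which is contradictory. So $f:=w-G$ satisfies $\|f\|_X<\delta$. We shall prove that
\begin{equation}\label{eq:goal}
 \|f\|_1+\|f\|_{H^1}\le\on .
\end{equation}
Then $\sigma(w)=1$ for large $n$, and $\bar w=w$ is a profile. The weighted bound follows from $\|\jy f\|_4^8\le\|\jy^8f\|_1\|f\|_7^7$ and Lemma \ref{lem:tail}.

Write $\sigma=\sigma(w)$ and $b=\sigma U+\sigma K*f$. Then $\|K*f\|_\infty\le Cn^{-7}$, so $|b|\le Cn^{-7}$ on $B_R$ and Lemma \ref{lem:tail} applies. Split $f=f_0+f_1$, where $f_0$ is the angular mean. By symmetry, $f_1$ has only modes $|m|\ge n$. By Lemma \ref{lem:tail} and $\|f\|_3\le1$, the $L^1$ and $L^2$ norms of $f_0$ and $f_1$ on $\{r>R\}$ are at most $\on$. Put $Y:=\|\nabla f_1\|_2$. By \eqref{eq:H1},
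\begin{equation}\label{eq:f1}
 \|f_1\|_2\le\frac RnY+\on=n^{-1/10}Y+\on .
\end{equation}

\step{Step 2: The radial part.}
The flux of $b$ through each circle vanishes. Taking the angular mean of $Lf=\dv(bw)$ therefore gives $Lf_0=\dv F$, where $F$ is the rotational average of $bf_1$. By Mehler's formula,
\[
 \|e^{\tau L}\dv F\|_X\le Ce^{-\tau/2}(1+\tau^{-2/3})\big(\|F\|_1+\|F\|_2\big).
\]
Since $\int f_0=0$, we have $f_0=-\int_0^\infty e^{\tau L}\dv F\dd\tau$. Hence
\begin{equation}\label{eq:f0}
 \|f_0\|_X\le C\big(\|bf_1\|_1+\|bf_1\|_2\big)\le Cn^{-7}R\|f_1\|_2+\on\le Cn^{-6}Y+\on .
\end{equation}

\step{Step 3: The energy estimate.}
Test $Lf=b\cdot\nabla f+b\cdot\nabla G$ with $f$ in unweighted $L^2$. Since $\dv b=0$ and $y\cdot b$ has zero angular mean,
\begin{equation}\label{eq:energy}
 \|\nabla f\|_2^2=\frac12\|f\|_2^2+\sigma\int f_1\big(\cT G+\cT f_0+\cT f_1\big).
\end{equation}
Lemma \ref{lem:U} gives $\|\cT G\|_2\le\on$. By \eqref{eq:f0}, $\|\cT f_0\|_2\le Cn^3\|f_0\|_X\le Cn^{-3}Y+\on$.

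For the last term, let $\Psi$ be $(-\Delta)^{-1}\Sigma f_1$ minus its angular mean. It has only modes $|m|\ge n$, and $\||D|^3\Psi\|_2\le Y$. Using \eqref{eq:Fourier}, $|\partial_\theta f_1|\le r|\nabla f_1|$ and \eqref{eq:H1}, we obtain
\[
 \Big|\int f_1\cT f_1\Big|=\pi a\Big|\int G\,\partial_\theta f_1\,\Psi\Big|\le a\Lambda_2\,Y\,\|r^{-3}\Psi\|_2\le\frac4{e^2}\Big(\frac n{n-2}\Big)^3Y^2 .
\]
Here $4/e^2<0.55$. Inserting these bounds, \eqref{eq:f1} and \eqref{eq:f0} into \eqref{eq:energy} gives
\[
 Y^2\le\|\nabla f\|_2^2\le0.6\,Y^2+\on
\]
for large $n$. Hence $\|\nabla f\|_2\le\on$. Together with \eqref{eq:f1}, \eqref{eq:f0} and the tail estimate, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Spectrum of the model operator}

For $j\ge1$, let $m_j=(2j-1)\ell$ and let $Z_j\subset L^2(\R^2)$ consist of the functions $g(r)\cos m_j\theta$. Set $Z=\bigoplus_jZ_j$ and $\cZ=G^{1/2}Z$. Equivalently, $\cZ$ consists of the functions in $\cH$ that are even in $\theta$ and change sign under the rotation by $2\pi/n$. So $\cZ$ reduces $L$ and is invariant under $\cT$, and under the linearization $\cL$ at the profile of Proposition \ref{prop:profile}.

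\begin{proposition}\label{prop:model}
For large $n$, the part of $\cL_0$ in $\cZ$ satisfies condition \textup{(c)} of Lemma \ref{lem:transfer}.
\end{proposition}

\begin{proof}
Unlabelled norms and inner products in this proof are those of $L^2$.

\step{Step 1: The chain structure.}
The Fourier transform preserves each $Z_j$. Define the following operators on $Z$:
\begin{itemize}
\item $\sN$ is multiplication by $m_j$ on $Z_j$, and $J$ is multiplication by $(-1)^{j-1}$ on $Z_j$;
\item $\Pi$ is the orthogonal projection onto $Z_1$;
\item $E$ is the isometry that maps $Z_j$ onto $Z_{j+1}$ by replacing $\cos m_j\vartheta$ with $\cos m_{j+1}\vartheta$ in the Fourier transform.
\end{itemize}
All of them commute with $|D|$. The product $\sin n\vartheta\cos m_j\vartheta$ equals $\frac12(\sin m_{j+1}\vartheta-\sin m_{j-1}\vartheta)$ for $j\ge2$, and $\frac12(\sin m_2\vartheta+\sin m_1\vartheta)$ for $j=1$. Therefore $\partial_\theta\Sigma=\frac12\sN(\Pi+E-E^*)$ on $Z$. By \eqref{eq:Fourier}, if $u=G^{1/2}\sN^{1/2}\phi$, then
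\begin{equation}\label{eq:conj}
 Lu=-G^{1/2}\sN^{1/2}\cO\phi,\qquad\cT u=G^{1/2}\sN^{1/2}(S+A)\phi,
\end{equation}
where
\[
 S:=Q^*\Pi Q,\qquad A:=Q^*(E-E^*)Q,\qquad Q:=(\pi\ell^3)^{1/2}|D|^{-1}\sN^{1/2}G^{1/2}.
\]
The operators $\cO$ and $S$ are symmetric and commute with $J$. The operator $A$ is antisymmetric and anticommutes with $J$. Thus $J(-\cO+S+A)$ is symmetric.

Let $Z_o$ and $Z_e$ be the sums of the $Z_j$ with $j$ odd and $j$ even. The operator $Q$ preserves each $Z_j$. For $\phi\in Z_j$ and $m=m_j$, inequality \eqref{eq:H2} gives $\|Q\phi\|^2\le\ell^3m^{-1}\Lambda_k\|r^{1-k}\phi\|^2$ for $k=1,2,3$. With \eqref{eq:H3}, we get on $Z_j$
\begin{equation}\label{eq:Q}
 \|Q\|^2\le\frac{\ell^3\Lambda_1}m,\qquad\|Q\cO^{-1/2}\|^2\le\frac{\ell^3\Lambda_2}{m(m^2-1)},\qquad\|Q\cO^{-1}\|^2\le\frac{\ell^3\Lambda_3}{m(m^2-3)^2}.
\end{equation}
The first bound shows that $\sN^{1/2}(S+A)$ has norm at most $n^C$ on $Z$. Since $m\ge3\ell$ on $Z_e$ and $A$ maps $Z_o$ to $Z_e$, we also have
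\begin{equation}\label{eq:weak}
 \|\cO^{-1}A\|_{Z_o\to Z_e}\le2\Big(\frac{\Lambda_1\Lambda_3}{3^5}\Big)^{1/2}+o(1)=\frac8{3e^2}+o(1)\le\frac12 .
\end{equation}

\step{Step 2: The resolvent bound.}
Let $\re\lambda\ge1$, $0<|\im\lambda|\le1$, and $(\lambda+\cO-S-A)\phi=g$. The $Z_e$-component of this equation is $\phi_e=(\lambda+\cO)^{-1}(A\phi_o+g_e)$. By \eqref{eq:weak}, $\|\phi_e\|\le\frac12\|\phi_o\|+\|g\|$. By the symmetry found in Step 1,
\[
 \im\langle Jg,\phi\rangle=\im\lambda\,\big(\|\phi_o\|^2-\|\phi_e\|^2\big).
\]
It follows that $\|\phi\|^2\le C\|g\|\|\phi\|/|\im\lambda|+C\|g\|^2$, so $\|\phi\|\le C\|g\|/|\im\lambda|$.

Now let $u\in\cZ\cap D(L)$ and $(\lambda-\cL_0)u=f$. Apply the above to $\phi=\sN^{-1/2}G^{-1/2}u$, for which $\|g\|\le\|f\|_\cH$. By \eqref{eq:conj},
\[
 \|u\|_\cH\le\|f\|_\cH+\|\cT u\|_\cH\le\|f\|_\cH+n^C\|\phi\|\le n^C\|f\|_\cH/|\im\lambda| .
\]
Since $\cL_0$ has compact resolvent, this is the required bound.

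\step{Step 3: A real eigenvalue.}
Eliminating $\phi_e$, we see that $\lambda>0$ is an eigenvalue of $-\cO+S+A$ if and only if the self-adjoint operator
\[
 \cM(\lambda):=\lambda+\cO-S+A^*(\lambda+\cO)^{-1}A\qquad\text{on }Z_o
\]
has a kernel. The lowest eigenvalue of $\cM(\lambda)$ is continuous in $\lambda$ and positive for $\lambda>\|S\|$. We show that it is negative at $\lambda=n$.

Take $\phi=\varphi(r)\cos\ell\theta$ with $\|\phi\|=1$, where $\varphi$ is smooth, independent of $n$, and supported near $r=\sqrt8$. Put $q=G^{1/2}\phi$. As the support shrinks, $8\|\phi/r\|^2\to1$ and $8\pi\|q\|^4/\|q/r\|^2\to16/e^2>2.16$. Fix $\varphi$ so that the first quantity is at most $1.05$ and the second is at least $2.1$. Then
\[
 \langle\cO\phi,\phi\rangle\le1.05\,\frac{\ell^2}8+O(1),
\]
and, by the Cauchy--Schwarz inequality,
\[
 \langle S\phi,\phi\rangle=\|Q\phi\|^2=\pi\ell^4\||D|^{-1}q\|^2\ge\frac{\pi\ell^4\|q\|^4}{\|\nabla q\|^2}\ge(2.1-o(1))\frac{\ell^2}8 .
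\]
Moreover $A\phi=Q^*EQ\phi\in Z_2$. So \eqref{eq:Q} gives
\[
 \|\cO^{-1/2}A\phi\|^2\le\Big(\frac{\Lambda_2}{27}+o(1)\Big)\|Q\phi\|^2\le0.1\,\|Q\phi\|^2 .
\]
Altogether, $\langle\cM(n)\phi,\phi\rangle\le n+(1.05-0.9\cdot2.1+o(1))\ell^2/8<0$ for large $n$.

Hence $-\cO+S+A$ has an eigenvalue $\lambda_0>n$. An eigenfunction $\phi$ satisfies $\sN^{1/2}\phi=(\lambda_0+\cO)^{-1}\sN^{1/2}(S+A)\phi\in D(\cO)$. By \eqref{eq:conj}, $G^{1/2}\sN^{1/2}\phi$ is an eigenfunction of $\cL_0$ in $\cZ$.
\end{proof}

\begin{proposition}[Instability in dimension two]\label{prop:2d}
For large $n$, the linearization at the profile of Proposition \ref{prop:profile} has an eigenfunction in $\cZ$ whose eigenvalue has real part at least $n/2$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:transfer} with $s=0$. Let $u\in\cZ$. By \eqref{eq:Fourier}, $\|\nabla K*u\|_2\le Cn^3\|u\|_2$, and the components of $K*u$ have only modes $|m|\ge\ell-1$. By \eqref{eq:H1},
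\[
 \|\jy^{-1}K*u\|_{H^1}\le Cn^3\|u\|_2 .
\]
This gives (a). Together with $H^1\subset L^4$ and Proposition \ref{prop:profile}, it also gives the second bound in (b). The first bound in (b) follows from Lemma \ref{lem:U} and $\|b-U\|_\infty\le Cn^3\|\bar w-G\|_X$. Condition (c) is Proposition \ref{prop:model}.
\end{proof}

\section{Higher dimensions and proof of the non-uniqueness theorem}\label{sec:3d}

\subsection{Instability of the heat kernel}

Let $K$ be divergence-free with $x\cdot K(x)=0$ and $|K|\le C/|x|$. Since $y'G(y')=-2\nabla G(y')$, we have
\begin{equation}\label{eq:tang}
 y\cdot(K*G)(y)=\int K(y-y')\cdot y'\,G(y')\dd y'=-2(\dv K)*G=0 .
\end{equation}
In particular, $G$ is a profile for $K_n$ when $d\ge3$.

\begin{proposition}[Instability for $d\ge3$]\label{prop:3d}
Let $d\ge3$ and $K=K_n$. For large $n$, the linearization at $G$ has an eigenvalue with real part at least $n/2$.
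\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:transfer} with $\bar w=G$, $\cZ=\cH$ and $s=d$. This choice of $s$ is allowed by \eqref{eq:tang}. Let $a=n^{d+3}$. As $d\ge3$, we have $\|K*u\|_\infty\le Ca(\|u\|_1+\|u\|_2)\le Ca\|u\|_*$, which gives (a). In polar coordinates,
\[
 b(y)=a\int_0^\infty\varrho^{d-2}\int_{\mathbb S^{d-1}}\sin(n\omega_3)\,\chi(\omega_3)\,\omega^\perp\,G(y-\varrho\omega)\dd\omega\dd\varrho .
\]
On the support of $\chi$, the function $\omega_3$ can be used as a coordinate on the sphere. Integrating by parts $k$ times in $\omega_3$ gives $|b(y)|\le C_kan^{-k}\jy^k$ for every $k$. This proves (b).

It remains to check (c). For real $f,g$,
\[
 \langle\cT f,g\rangle_\cH=\frac12\iint y\cdot K(y-y')f(y')g(y)\dd y\dd y'.
\]
Since $K$ is tangential and even, $y\cdot K(y-y')=y'\cdot K(y'-y)$. Hence $\cL_0$ is self-adjoint, and the resolvent bound holds.

Let $z=\sqrt{1-z_3^2}\,e_1+z_3e_3$ with $z_3=\pi/2n$. For a small $c>0$, we have $y\cdot K(y-y')\ge a/2$ whenever $|y-e_2-z|\le c/n$ and $|y'-e_2|\le c/n$. Let $g_1,g_2\ge0$ be rescalings of a fixed bump function, supported in these two balls and normalized in $\cH$. Then
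\[
 \langle-Lg_i,g_i\rangle_\cH\le Cn^2,\qquad\langle\cT g_1,g_2\rangle_\cH\ge c'an^{-d}=c'n^3 .
\]
By polarization, one of the functions $f=g_1\pm g_2$ has $|\langle\cT f,f\rangle_\cH|\ge2c'n^3$. Because $K$ is even, replacing $f$ by $f(-\,\cdot)$ changes the sign of $\langle\cT f,f\rangle_\cH$. It leaves $\langle Lf,f\rangle_\cH$ unchanged. So the largest eigenvalue of $\cL_0$ is at least $c'n^3-Cn^2\ge n$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:non}]
By Propositions \ref{prop:2d} and \ref{prop:3d}, Proposition \ref{prop:JS} applies to $K_n$. Taking $\zeta'=0$ and using the remarks after Proposition \ref{prop:lin} gives (i).

The profile yields the self-similar solution in (ii). For $d=2$, choose $\xi\ne0$ in \eqref{eq:LP} to be a small multiple of the real or imaginary part of the eigenfunction in $\cZ$. The projection $P$ commutes with the rotation by $2\pi/n$, and $\xi=Pf(\tau_0)$ changes sign under this rotation. So $\bar w+f(\tau_0)$ is not invariant.

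For (iii), translate so that $x_0=0$. A function $\rho$ solves \eqref{NFPE} with kernel $K_n/m$ and datum $\zeta$ if and only if $\rho/m$ solves it with kernel $K_n$ and datum $\zeta/m=\delta_0+\zeta'$. Proposition \ref{prop:JS} applies to this datum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:markov}]
Take the nonlinear Markov process $(\mathbb P_{s,\zeta})$ of \cite[Theorem 1.10]{RZZ}. Replace its member $\mathbb P_{0,\delta_0}$ by the law $\mathbb P$ of any solution from Theorem \ref{thm:non}(i), with marginals $\rho$. For $s>0$ the law $\rho(s)$ has no atoms. By \cite[Theorem 1.6(ii)]{RZZ}, the restriction of $\mathbb P$ to $[s,T]$ is therefore $\mathbb P_{s,\rho(s)}$. By Proposition \ref{prop:lin}, $\mathbb P$ is a Markov law. These two facts are the nonlinear Markov property for the new member. The conditions on the other members do not involve it.

Next let $\rho\ne\tilde\rho$ be two solutions with datum $\delta_0$. As $s\downarrow0$, the bounded densities $\rho(s)$ and $\tilde\rho(s)$ both tend to $\delta_0$. Their unique evolutions $\rho(s+\cdot)$ and $\tilde\rho(s+\cdot)$ have different limits.
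\end{proof}

\section{Uniqueness for odd tangential kernels}\label{sec:uni}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
Existence and the passage to \eqref{MVE} were recalled in Section \ref{sec:ss}. Let $\rho^1,\rho^2$ be regular solutions with datum $\zeta$. Let $b^k=K*\rho^k$, and let $p^k$ be the corresponding transition densities. By \eqref{eq:vel}, $\sqrt t\,|b^k|\le C$.

Given $\eps>0$, write $\zeta=\zeta_0+\sum_{i=1}^Nc_i\delta_{x_i}$, where the sum collects the atoms with $|c_i|>\eps$. Accordingly,
\[
 \rho^k(t)=\rho^k_0(t)+\sum_{i=1}^Nc_i\,p^k_{0,t}(x_i,\cdot),\qquad\rho^k_0(t)=\int p^k_{0,t}(x,\cdot)\,\zeta_0(\mathrm dx).
\]
Below, $C$ and $c$ depend only on $d$, $C_K$ and $|\zeta|(\R^d)$, and not on $\eps$. The symbol $o(1)$ refers to the limit $\tau=\log t\to-\infty$ with $\eps$ fixed. Set
\[
 \mathcal D(t):=\sup_{s\le t}\|\rho^1(s)-\rho^2(s)\|_1,\qquad\mathcal D_0(t):=\sup_{s\le t}\|\rho_0^1(s)-\rho_0^2(s)\|_1 .
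\]

\step{Step 1: Each large atom starts as a Gaussian.}
Let $w^k_i(\tau,y)=t^{d/2}p^k_{0,t}(x_i,x_i+\sqrt ty)$. The kernel $K_\tau(y)=\sqrt t\,K(t,\sqrt ty)$ again satisfies \eqref{AK}. We have
\[
 \partial_\tau w^k_i=Lw^k_i-b^k_i\cdot\nabla w^k_i,\qquad b^k_i=c_iK_\tau*w^k_i+v^k_i,
\]
where $v_i^k$ is the rescaled velocity generated by the part of $\rho^k$ issued from $\zeta-c_i\delta_{x_i}$. By \eqref{eq:vel} and dominated convergence, $|v^k_i|\le C$ and $v^k_i\to0$ locally uniformly in $y$.

The diffusion started at $x_i$ satisfies $|X_t-x_i-\sqrt2W_t|\le C\sqrt t$. Thus $\int_{B_1(y)}w^k_i\le Ce^{-2|y|^2/9}$. Interior parabolic estimates with a bounded drift then give
\begin{equation}\label{eq:gauss}
 |w^k_i|+|\nabla w^k_i|\le Ce^{-|y|^2/5},
\end{equation}
and a uniform H\"older bound for $\nabla w^k_i$.

Drop the indices for a moment. For any $f\in\cV$, the oddness and tangentiality of $K_\tau$ imply
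\begin{equation}\label{eq:cancel}
 \int y\cdot(K_\tau*f)\,f=\frac12\iint(y-y')\cdot K_\tau(y-y')f(y)f(y')\dd y\dd y'=0 .
\end{equation}
Let $H=\int w\log(w/G)$, which is bounded by \eqref{eq:gauss}. By \eqref{eq:cancel} and the Gaussian logarithmic Sobolev inequality,
\[
 H'=-\int w|\nabla\log(w/G)|^2+\frac12\int(y\cdot v)\,w\le-H+o(1).
\]
Hence $H\to0$ as $\tau\to-\infty$, and so $w\to G$ in $L^1$. Together with \eqref{eq:gauss} and the H\"older bound, this yields
\begin{equation}\label{eq:conv}
 \|\nabla(w^k_i-G)\|_\cH=o(1),\qquad\sup_y\jy^{-1}|b^k_i-c_iK_\tau*G|=o(1).
\end{equation}

\step{Step 2: The difference near an atom.}
The function $g_i=w^1_i-w^2_i$ has mean zero, and
\[
 \partial_\tau g_i=Lg_i-b^1_i\cdot\nabla g_i-c_i(K_\tau*g_i)\cdot\nabla w^2_i-(K_\tau*\mu_i)\cdot\nabla w^2_i .
\]
Here $\mu_i$ is the rescaling around $x_i$ of $\rho^1_0-\rho^2_0+\sum_{j\ne i}c_j(p^1_{0,t}-p^2_{0,t})(x_j,\cdot)$. We take the inner product with $g_i$ in $\cH$ and estimate the four terms.

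The spectral gap gives $\langle Lg_i,g_i\rangle_\cH\le-c\|g_i\|_\cV^2$. By \eqref{eq:tang}, \eqref{eq:conv} and \eqref{eq:emb},
\[
 -\langle b^1_i\cdot\nabla g_i,g_i\rangle_\cH=\frac14\int y\cdot(b^1_i-c_iK_\tau*G)\,\frac{g_i^2}G\le o(1)\|g_i\|_\cV^2 .
\]
By \eqref{eq:cancel}, we may replace $w^2_i$ with $w^2_i-G$ in the third term. By \eqref{eq:conv} and \eqref{eq:emb}, that term is then at most $o(1)\|g_i\|_\cV^2$.

For the fourth term, \eqref{eq:gauss} gives $|\nabla w^2_i\,g_i/G|\le Ce^{-|y|^2/20}|g_i|G^{-1/2}$. Also $g_iG^{-1/2}\in H^1\subset L^q$ for some $q>2$. It follows that $|K_\tau|*|\nabla w^2_i\,g_i/G|\le C\jy^{-1}\|g_i\|_\cV$. So the fourth term is at most
\[
 C\|g_i\|_\cV\int\jy^{-1}|\mu_i|\le C\|g_i\|_\cV\Big(\mathcal D_0(t)+o(1)\sum_j|c_j|\|g_j\|_\cH\Big).
\]
We used here that the contribution of $g_j$ to $\mu_i$ is centred at the distance $|x_i-x_j|/\sqrt t\to\infty$. Consequently, for $t\le t_0(\eps)$,
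\[
 \frac{\mathrm d}{\mathrm d\tau}\|g_i\|_\cH^2\le-c\|g_i\|_\cH^2+C\Big(\mathcal D_0(t)+o(1)\sum_j|c_j|\|g_j\|_\cH\Big)^2 .
\]
By \eqref{eq:gauss} the $g_i$ are bounded in $\cH$, so we may integrate from $-\infty$. Multiply the resulting bound for $\sup\|g_i\|_\cH$ by $|c_i|$, sum over $i$, and absorb the $o(1)$ term. Since $\|g_i\|_1\le\|g_i\|_\cH$, we obtain
\begin{equation}\label{eq:D}
 \mathcal D(t)\le C\mathcal D_0(t),\qquad t\le t_0(\eps).
\end{equation}

\step{Step 3: The remainder.}
For $\varphi\in C_c^\infty$ with $|\varphi|\le1$, let $u(s,x)=\int p^1_{s,t}(x,y)\varphi(y)\dd y$. It solves the backward equation with drift $b^1$, and $|b^1(s)|\le C/\sqrt s$. For $s\ge t/4$, the gradient estimate for bounded drifts gives $\|\nabla u(s)\|_\infty\le C(t-s)^{-1/2}$. For $s<t/4$, the same estimate on $[s,2s]$ with H\"older data and \eqref{eq:Nash} give
\[
 \|\nabla u(s)\|_\infty\le Cs^{(\alpha-1)/2}[u(2s)]_{C^\alpha}\le Cs^{-1/2}(s/t)^{\alpha/2}.
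\]
Duhamel's formula reads
\[
 \int(\rho^1_0-\rho^2_0)(t)\,\varphi=\int_0^t\!\!\int\rho^2_0\,(b^1-b^2)\cdot\nabla u\dd x\dd s .
\]
There is no contribution from $s=0$, because $u(s)$ is uniformly H\"older continuous near $s=0$ and both $\rho^k_0(s)$ tend narrowly to $\zeta_0$.

All atoms of $|\zeta_0|$ have mass at most $\eps$. So $\sup_y|\zeta_0|(B_\delta(y))\le2\eps$ for some $\delta>0$. By \eqref{eq:vel}, after decreasing $t_0(\eps)$,
\[
 \int|\rho^2_0||b^1-b^2|(s)\dd x\le\mathcal D(s)\,\big\||K|*|\rho^2_0|(s)\big\|_\infty\le C\eps s^{-1/2}\mathcal D(s),\qquad s\le t_0(\eps).
\]
Hence
\[
 \mathcal D_0(t)\le C\eps\,\mathcal D(t)\int_0^t\Big(\frac1{\sqrt{s(t-s)}}+\frac{(s/t)^{\alpha/2}}s\Big)\dd s\le C\eps\,\mathcal D(t).
\]

Combining this with \eqref{eq:D} gives $\mathcal D(t_0)\le C\eps\,\mathcal D(t_0)$. Choosing $\eps<1/C$, we find $\rho^1=\rho^2$ on $[0,t_0]$. After time $t_0$ the densities and drifts are bounded, and Duhamel's formula gives $\mathcal D(t)\le C(t_0)\int_{t_0}^t(t-s)^{-1/2}\mathcal D(s)\dd s$. Gronwall's lemma completes the proof.
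\end{proof}

\appendix
\section{Hardy inequalities for high angular modes}\label{app}

The following inequalities are classical. We include the proof because the constants matter.

\begin{lemma}
Let $f$ be a function on $\R^2$ whose angular modes all satisfy $|m|\ge m_0\ge3$. Then, for $1\le k\le3$,
\begin{gather}
 m_0(m_0-1)\cdots(m_0-k+1)\,\|r^{-k}f\|_2\le\||D|^kf\|_2,\label{eq:H1}\\
 \||D|^{-1}f\|_2\le m_0^{-1}\|rf\|_2,\label{eq:H2}\\
 \langle\cO f,f\rangle\ge(m_0^2-1)\|r^{-1}f\|_2^2,\qquad\|\cO f\|_2\ge(m_0^2-3)\|r^{-2}f\|_2,\label{eq:H3}
\end{gather}
for $f$ in $H^k$, in $L^2(\jy^2\mathrm dy)$ and in $D(\cO)$, respectively. For $k=1$, \eqref{eq:H1} holds already when $m_0\ge1$.
\end{lemma}

\begin{proof}
Parseval's identity on circles gives $m_0\|r^{-s-1}f\|_2\le\|r^{-s}\nabla f\|_2$ for every $s$. The components of $\nabla f$ have only modes $|m|\ge m_0-1$. Iterating proves \eqref{eq:H1}. Inequality \eqref{eq:H2} is dual to the case $k=1$.

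Since $\frac{r^2}{16}-\frac12\ge-r^{-2}$, the first bound in \eqref{eq:H3} follows from \eqref{eq:H1}. For the second we may assume that $f$ is a finite sum of Hermite functions, so that it vanishes to order $m_0$ at the origin. Using $\Delta r^{-2}=4r^{-4}$, we get
\[
 \re\langle\cO f,r^{-2}f\rangle\ge\|r^{-1}\nabla f\|_2^2-3\|r^{-2}f\|_2^2\ge(m_0^2-3)\|r^{-2}f\|_2^2 .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\end{document}
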